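\documentclass[a4paper,12pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage{amsmath}

\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\n}{\nabla}
\newcommand{\RM}{\mathbb{R}}
\newcommand{\ZM}{\mathbb{Z}}
\newcommand{\es}{\,\lrcorner\,}
\newcommand{\so}{\mathfrak{so}}

\newtheorem{ath}{Theorem}[section]
\newtheorem{epr}[ath]{Proposition}
\newtheorem{elem}[ath]{Lemma}
\theoremstyle{definition}
\newtheorem{ede}[ath]{Definition}
\newtheorem{ere}[ath]{Remark}

\title[Killing fields with twistor derivative: a short proof]
{A Short Proof of the Classification of Killing Vector Fields with
Twistor Derivative}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short and elementary proof of Moroianu's classification of
Killing vector fields with twistor derivative on compact Riemannian
manifolds of dimension $n>3$. The proof also produces a family of
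cyclic quotients which has to be added to the original list.
\end{abstract}

\maketitle

\section{Introduction}

Twistor forms, or conformal Killing forms, extend the notion of
conformal vector field to forms of higher degree (cf. Semmelmann
\cite{uwe}). The derivative of a Killing vector field of the round
sphere is a twistor $2$--form, and so is the derivative of the Reeb
field of a Sasakian manifold. Moroianu \cite[Theorem 8.9]{mor}
classified the non--parallel Killing vector fields with this property
on compact manifolds. He found two more families, the {\em warped
mapping tori} and the {\em Riemannian joins} of $S^{n-2}$ and $S^1$,
which reappear in the study of Killing $2$--forms in dimension four
\cite{gm}. We know of no other proof of the classification.

The purpose of this note is to give a simpler one. We keep the
division into cases of \cite{mor}, but assume none of its results, and
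we replace its two main steps.

The first step is a dichotomy: the Killing field $\xi$ either satisfies
the Sasakian equation or is orthogonal to a foliation. In \cite{mor}
this comes from a series of identities relating closed twistor forms to
the Ricci tensor, followed by a study of the eigenvalues of
$(\n\xi)^2$. We obtain it from one use of the Ricci identity, and from
the fact that $\so(n-1)$ has trivial centre.

The second step is the global study of the foliated case. In \cite{mor}
it involves Bourguignon's results on gradient conformal vector fields,
Reeb's stability theorem, the closure of the flow in the isometry
group, and the geometry of the zero set of $\xi$. Instead, we follow
the geodesics orthogonal to $\xi$ from a maximum point of $|\xi|$, and
move them by the flow. This gives an explicit covering map from the
model space onto the manifold.

Two classical arguments are reproduced along the way: Gallot's proof
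that a reducible cone is flat \cite{gal}, and the Jacobi field
computation behind the theorems of Obata \cite{ob} and Tashiro
\cite{tas}. As a result, we only need textbook Riemannian geometry and
Whitney's theorem on even functions.

The statement in \cite{mor} needs one correction. Certain free cyclic
quotients of the Riemannian joins satisfy the hypotheses but are not
listed there (Remark \ref{quot}). Theorem \ref{clas} below is the
theorem of \cite{mor} with exactly these quotients added. The
assumption $n>3$, which is used in \cite{mor} from Section 3 on, cannot
be removed (Remark \ref{dim}).

Notation is fixed in Section 2 and the dichotomy is proved in Section
3. Its first alternative is treated in Section 4, and the second one in
Sections 5 and 6.

\section{Preliminaries}

All manifolds are connected. We use the metric to identify vectors
with $1$--forms, and $2$--forms with skew--symmetric endomorphisms, so
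that $(X\wedge Y)(Z)=\la X,Z\ra Y-\la Y,Z\ra X$. For a skew--symmetric
endomorphism $A$ one then has
\begin{equation}\label{br}
[A,X\wedge Y]=A(X)\wedge Y+X\wedge A(Y).
\end{equation}
The curvature is $R_{X,Y}=[\n_X,\n_Y]-\n_{[X,Y]}$. On the unit sphere,
$R_{X,Y}=-X\wedge Y$.

\begin{ede}
A $2$--form $u$ on $(M^n,g)$ is a {\em twistor form} if
$$\n_Xu=\tfrac13X\es du-\tfrac1{n-1}X\wedge\delta u,\qquad
\forall\ X\in TM.$$
\end{ede}

Thus $u$ is a closed twistor form exactly when $\n_Xu=X\wedge\eta$ for
some vector field $\eta$ and all $X$.

From now on $(M^n,g)$ is compact, $n>3$, and $\xi$ is a non--parallel
Killing vector field such that $u:=\n\xi=\frac12d\xi$ is a twistor
form. We write $\varphi_\theta$ for the flow of $\xi$, and $M_0$ for
the set where $\xi\neq0$.

We shall use the following standard properties of a non--zero Killing
field. It satisfies Kostant's formula $\n_Xu=R_{X,\xi}$, so $\xi$ and
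$u$ have no common zero. At a zero $z$ of $\xi$ one has
$\varphi_\theta\circ\exp_z=\exp_z\circ\, e^{\theta u}$. Hence the
components of the zero set are submanifolds of codimension at least
$2$, and $M_0$ is connected and dense. Finally, the scalar product of
$\xi$ with the velocity of a geodesic is constant.

Kostant's formula gives $\xi\wedge\eta=\n_\xi u=0$. So, as in
\cite{mor}, there is a smooth function $f$ on $M_0$ with
\begin{equation}\label{main}
\n_Xu=R_{X,\xi}=fX\wedge\xi,\qquad\forall\ X\in TM_0.
\end{equation}
The flow preserves $g$ and $\xi$, hence also $f$. Thus $\xi(f)=0$.

\begin{ede}
The field $\xi$ is {\em Sasakian} if $|\xi|$ is constant and $f$ is a
negative constant.
\end{ede}

This is the definition of \cite{mor}. It agrees with the usual one
after rescaling $g$ and $\xi$.

\section{The dichotomy}

\begin{epr}\label{dich}
If $f$ is not constant, then $\xi\wedge u=0$ on $M$.
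\end{epr}

\begin{proof}
On $M_0$, put $W_{X,Y}:=R_{X,Y}-fX\wedge Y$. Like $R$, this tensor is
symmetric by pairs. By (\ref{main}) we have $W_{X,\xi}=0$, and
therefore $W_{X,Y}\xi=0$. Differentiating (\ref{main}) gives
$$\n^2_{X,Y}u=X(f)Y\wedge\xi+fY\wedge u(X).$$
In view of (\ref{br}), the Ricci identity
$[R_{X,Y},u]=\n^2_{X,Y}u-\n^2_{Y,X}u$ becomes
\begin{equation}\label{ric}
[W_{X,Y},u]=\big(X(f)Y-Y(f)X\big)\wedge\xi.
\end{equation}

Fix a point $p\in M_0$ where $df\ne0$. The hyperplane $H:=\xi_p^\perp$
contains $df$ and $v:=u(\xi)$. For $X,Y\in H$, we apply both sides of
(\ref{ric}) to $\xi$ and get
$$W_{X,Y}v=|\xi|^2\big(Y(f)X-X(f)Y\big).$$
By the symmetry by pairs, this says that
$$W_{v,Z}=|\xi|^2Z\wedge df,\qquad\forall\ Z\in H.$$
Let $u_H\in\so(H)$ be the restriction of the $2$--form $u$ to $H$. The
right hand side of (\ref{ric}) restricts to zero on $H$. Taking $X=v$
and $Y=Z$ there, we find
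$$[Z\wedge df,u_H]=0,\qquad\forall\ Z\in H.$$
The elements $Z\wedge df$ generate the Lie algebra $\so(H)$, since
$[Y\wedge df,Z\wedge df]=|df|^2\,Y\wedge Z$ for $Y,Z\perp df$. So $u_H$
is central in $\so(H)$. As $\dim H\geq3$, it vanishes. In other words,
$\xi\wedge u=0$ at $p$, and hence also $u\wedge u=0$ at $p$.

We pass from $p$ to $M$ as in \cite{mor}. By (\ref{main}),
$$\n_X(\xi\wedge u)=\tfrac12X\es(u\wedge u),\qquad
\n_X(u\wedge u)=2fX\wedge(\xi\wedge u).$$
Along any path in $M_0$ starting at $p$, this is a linear differential
system for the pair $(\xi\wedge u,u\wedge u)$, with zero initial value.
Since $M_0$ is connected and dense, $\xi\wedge u=0$ on $M$.
\end{proof}

\section{The case of constant $f$}

The next result is deduced in \cite{mor} from the theorem of Gallot
\cite{gal} and Tanno \cite{tan}. It is just as quick to apply Gallot's
cone argument directly. The parallel form on the cone which we use is a
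special case of a construction in \cite{uwe}.

\begin{epr}\label{const}
If $f$ is constant, then $\xi$ is Sasakian or $M$ has constant positive
curvature.
\end{epr}

\begin{proof}
Equation (\ref{main}) now holds on all of $M$, and gives
$\n^*\n\xi=(1-n)f\xi$. Integrating against $\xi$ shows that $f<0$. If
$|\xi|$ is constant we are done. Assume that it is not, and rescale $g$
so that $f=-1$. We have to show that $W=0$.

Consider the cone $(0,\infty)\times M$ with the metric
$\bar g=dr^2+r^2g$, and the vector field $P=r\partial_r$. The usual
formulas for a cone read
$$\bar\n P=\mathrm{id},\qquad \bar R_{P,\,\cdot}=0,\qquad
\bar R_{X,Y}Z=W_{X,Y}Z\quad(X,Y,Z\in TM).$$
The lift of $\xi$ is a Killing field of $\bar g$ with
$\bar R_{\,\cdot\,,\xi}=0$. By Kostant's formula, $A:=\bar\n\xi$ is
parallel. Moreover $A(P)=\bar\n_\xi P=\xi$, so $|A(P)|/|P|=|\xi|_g$ is
not constant. The parallel symmetric endomorphism $A^2$ is therefore
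not a multiple of the identity, and the tangent bundle of the cone
splits orthogonally into two non--zero parallel subbundles.

By the local de Rham theorem, $\bar g$ is locally a product $g_1+g_2$.
Write accordingly $P=P_1+P_2$ and $\bar R=R_1+R_2$. Since $\bar\n P_i$
is the projection onto the $i$--th subbundle, $P_i$ is a vector field
on the $i$--th factor, and $\mathcal L_{P_i}g_i=2g_i$. So after time
$t$ along an integral curve of $P_1$, the norms $|P_1|$, $|P_2|$ and
$|R_1|$ are multiplied by $e^t$, $1$ and $e^{-2t}$ respectively.

Start at a point where $P_2\neq0$. For $t\le0$, the function
$r^2=|P_1|^2+|P_2|^2$ stays between two positive constants. The curve
thus remains in a compact set and is defined for all $t\leq0$. As
$|R_1|$ is bounded on this set, $R_1$ vanishes at the starting point.
Such points are dense, because $\bar\n P_2$ is nowhere zero. Hence
$R_1=0$, and likewise $R_2=0$. This proves that $W=0$.
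\end{proof}

\section{The case $\xi\wedge u=0$}

Assume now that $\xi\wedge u=0$. Put $\lambda:=|\xi|$ and, on $M_0$,
$E:=\xi/\lambda$. We first recover the local description of
\cite[Section 6]{mor}. Since $u(\xi)=-\lambda\,d\lambda$, our
assumption means that
\begin{equation}\label{dec}
u=d\lambda\wedge E.
\end{equation}
For $X\perp\xi$ this gives $\n_X(\lambda E)=X(\lambda)E$, that is,
$\n_XE=0$. Hence $\xi^\perp$ is integrable on $M_0$, with totally
geodesic leaves. Differentiating (\ref{dec}) and comparing with
(\ref{main}), we get
\begin{equation}\label{hess}
\n_Xd\lambda=f\lambda X,\qquad\forall\ X\perp\xi.
\end{equation}
So the gradient of $\lambda$ is a conformal vector field on each leaf
$N$. The flow permutes the leaves, and
\begin{equation}\label{psi}
\Psi:(\RM\times N,\ \lambda^2d\theta^2+g_N)\longrightarrow M,\qquad
\Psi(\theta,p):=\varphi_\theta(p),
\end{equation}
is a local isometry which sends $\partial_\theta$ to $\xi$.

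\begin{ere}\label{conv}
Conversely, $\xi=\partial_\theta$ satisfies (\ref{dec}) for every
metric $\lambda^2d\theta^2+g_N$, with $\lambda$ a positive function on
$N$. If the gradient of $\lambda$ is conformal on $N$, then
(\ref{hess}) holds for some $f$. Together with $\n_\xi u=0$ this gives
(\ref{main}), so $u$ is a twistor form.
\end{ere}

By (\ref{dec}), $\lambda$ is not constant. The set where it is maximal
thus has a boundary point $x$. Let $N$ be the leaf through $x$. By
(\ref{psi}), $\lambda|_N$ is not constant on any neighbourhood of $x$.
Let $L\in(0,\infty]$ be the distance from $x$ to $M\setminus M_0$, and
let $S^{n-2}$ be the unit sphere of $T_xN$. For $w\in S^{n-2}$, the
geodesic
$$\sigma_w(s):=\exp_x(sw)$$
stays in $N$ for $|s|<L$. We denote its velocity by $T$. A vector
$Y\in T_wS^{n-2}$ will be extended along $\sigma_w$ by parallel
transport. Varying $w$ in the direction of $Y$ produces the Jacobi
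field $J_Y$ with $J_Y(0)=0$ and $J'_Y(0)=Y$, which is tangent to $N$
for $|s|<L$.

The following computation is the classical one for equations like
(\ref{hess}), cf. \cite{ob}, \cite{tas}. A very similar version can be
found in \cite[Section 1]{wy}.

\begin{elem}\label{jac}
For $|s|<L$, the number $\lambda(s):=\lambda(\sigma_w(s))$ does not
depend on $w$. It is an even function of $s$, and $c:=-\lambda''(0)$ is
positive. Put $\gamma:=-\lambda'/c$, and let $l\in(0,L]$ be maximal
such that $\gamma>0$ on $(0,l)$. Then
\begin{equation}\label{J}
d\lambda=\lambda'(s)T\qquad\text{and}\qquad J_Y=\gamma(s)Y,\qquad
0\le s<l.
\end{equation}
If $l<L$, then $\sigma_w(l)$ is conjugate to $x$ along $\sigma_w$ for
every $w$.
\end{elem}

\begin{proof}
The vector $d\lambda$ vanishes at $x$, and by (\ref{hess}) its
derivative along $\sigma_w$ is $f\lambda T$. So it is a multiple of
$T$, and the Gauss lemma gives $d\lambda(J_Y)=0$. Hence
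$\lambda(\sigma_w(s))$ is independent of $w$. It is even because
$\sigma_w(-s)=\sigma_{-w}(s)$.

We now have $d\lambda=\lambda'T$ and $\lambda''=f\lambda$.
Differentiating the first equality with respect to $w$ and using
(\ref{hess}), we obtain
\begin{equation}\label{wr}
\lambda'J_Y'=\lambda''J_Y.
\end{equation}
For a unit vector $Y$, the function $j:=\la J_Y,Y\ra=s+O(s^2)$
therefore satisfies $\lambda'j'=\lambda''j$. So $\lambda'/j$ is
constant for small $s>0$, equal to its limit $-c$ at $0$. Since
$\lambda$ is not constant near $x$, we have $c\ne0$, and since $x$ is a
maximum, $c>0$. Finally, by (\ref{wr}), $J_Y/\gamma$ is parallel on
$(0,l)$, and it tends to $Y$ at $s=0$. This proves (\ref{J}). If $l<L$,
then $\gamma(l)=0$, so $J_Y(l)=0$.
\end{proof}

\section{The classification}

We keep the assumption and the notation of Section 5. The two models
below were introduced in \cite{mor}.

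\medskip

{\sc Case I.} The field $\xi$ vanishes nowhere.

\begin{ede}
Given a Riemannian manifold $N$, a function $\lambda>0$ on $N$ and an
isometry $\varphi$ with $\lambda\circ\varphi=\lambda$, the {\em warped
mapping torus} $N_{\lambda,\varphi}$ is obtained from
$(\RM\times N,\lambda^2d\theta^2+g_N)$ by the identification
$(\theta,p)\sim(\theta+1,\varphi(p))$.
\end{ede}

\begin{epr}\label{torus}
In Case I the leaf $N$ is compact. After multiplying $\xi$ by a
positive constant, $M$ is a warped mapping torus $N_{\lambda,\varphi}$
and $\xi=\partial_\theta$.
\end{epr}

\begin{proof}
Here $L=\infty$, so $N$ is complete by the Hopf--Rinow theorem. As
$\lambda$ lies between two positive constants, the source of the local
isometry $\Psi$ is complete too. Thus $\Psi$ is a covering of $M$. In
particular $\lambda|_N$ takes all the values of $\lambda$, so it has a
minimum, at some point $\sigma_w(s)$ with $s>0$. Then $\gamma(s)=0$,
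whence $l<\infty$. By Lemma \ref{jac}, no geodesic of $N$ starting at
$x$ minimizes beyond the length $l$. Therefore $N$ is compact.

Since the flow permutes the leaves, the fibres of $\Psi$ are the orbits
of the group $\Lambda:=\{a\in\RM\ |\ \varphi_a(N)=N\}$, acting by
$(\theta,p)\mapsto(\theta+a,\varphi_{-a}(p))$. A fibre meets the
compact set $[-1,1]\times N$ in finitely many points, so $\Lambda$ is
discrete. It is non--trivial because $M$ is compact. After rescaling
$\xi$ we have $\Lambda=\ZM$, and then $M=N_{\lambda,\varphi_{-1}}$.
\end{proof}

{\sc Case II.} The field $\xi$ has a zero.

\medskip

Let $S^1=\RM/2\pi\ZM$, and let $D^k$ be the open ball of radius $l$ in
$\RM^k$. We describe the sphere $S^n\subset\RM^{n-1}\times\mathbb C$ by
the parameters $(s,w,\theta)\in[0,l]\times S^{n-2}\times S^1$ of the
point $\big(\sin\frac{\pi s}{2l}\,w,\ \cos\frac{\pi s}{2l}\,e^{i\theta}\big)$.
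The open sets $\{s<l\}$ and $\{s>0\}$ have the smooth coordinates
\begin{equation}\label{charts}
(sw,\theta)\in D^{n-1}\times S^1\qquad\text{and}\qquad
\big(w,(l-s)e^{i\theta}\big)\in S^{n-2}\times D^2
\end{equation}
respectively.

\begin{ede}\label{join}
Let $l,c>0$. Let $\gamma$ be a smooth positive function on $(0,l)$ such
that, for small $t>0$,
\begin{equation}\label{bou}
\gamma(t)=t\big(1+t^2a(t^2)\big),\qquad
\gamma(l-t)=\frac1c+t^2b(t^2),
\end{equation}
with $a$ and $b$ smooth near $0$. Put
$\lambda(s):=c\int_s^l\gamma(t)\,dt$. The {\em Riemannian join}
$S^{n-2}*_{\gamma,\lambda}S^1$ is the sphere $S^n$ with the metric
given for $0<s<l$ by
\begin{equation}\label{met}
ds^2+\gamma^2(s)g_{S^{n-2}}+\lambda^2(s)d\theta^2.
\end{equation}
A {\em cyclic quotient of order $m\ge1$} of the join is its quotient by
the group generated by
\begin{equation}\label{rho}
\rho(s,w,\theta)=(s,Bw,\theta+2\pi/m),
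\end{equation}
where $B\in\mathrm O(n-1)$, $B^m=\mathrm{id}$, and $B^j$ has no fixed
point on $S^{n-2}$ for $0<j<m$.
\end{ede}

The conditions on $B$ say exactly that $\rho$ generates a free action
of $\ZM/m\ZM$ on $S^n$. For $m=1$ one gets the join itself.

\begin{epr}\label{sph}
In Case II, after multiplying $\xi$ by a positive constant, $M$ is a
cyclic quotient of a Riemannian join and $\xi=\partial_\theta$.
\end{epr}

\begin{proof}
A shortest geodesic from $x$ to $M\setminus M_0$ is orthogonal to
$\xi$, since $\xi$ vanishes at its end. So it is one of the $\sigma_w$,
restricted to $[0,L]$. It has no interior conjugate point, hence $l=L$
by Lemma \ref{jac}. Moreover $\lambda(s)\to0$ as $s\to l$. It follows
that $z(w):=\sigma_w(l)$ is a zero of $\xi$ for {\em every} $w$.

The field $E$ is parallel along $\sigma_w$ for $|s|<l$, and we extend
it by parallel transport to the whole geodesic. We also extend
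$\lambda(s)$, and with it $\gamma=-\lambda'/c$, smoothly to $\RM$, as
the function $\la\xi,E\ra$ along one fixed geodesic $\sigma_{w_0}$.
Letting $s\to l$ in (\ref{dec}) and (\ref{J}), we get at each point
$z(w)$
$$u=\lambda'(l)\,T\wedge E,\qquad J_Y(l)=\gamma(l)Y.$$
Since $u\ne0$ there, $\lambda'(l)<0$. We rescale $\xi$ so that
$\lambda'(l)=-1$, that is, $\gamma(l)=1/c$. Then $e^{\theta u}$ is the
rotation through $\theta$ in the plane of $T$ and $E$ which sends $T$
to $\cos\theta\,T-\sin\theta\,E$. In particular
$\varphi_{2\pi}=\mathrm{id}$, and we can define $\Phi:S^n\to M$ by
\begin{equation}\label{Phi}
\Phi(s,w,\theta):=\varphi_\theta\big(\exp_x(sw)\big)
=\exp_{z(w)}\big((l-s)(\sin\theta\,E-\cos\theta\,T)\big).
\end{equation}

We claim that $\Phi$ is a local diffeomorphism. The two expressions in
(\ref{Phi}) show that it is smooth in the two coordinate systems
(\ref{charts}). For $0<s<l$, the tensor $\Phi^*g$ equals (\ref{met}),
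by (\ref{psi}) and (\ref{J}), so $d\Phi$ is invertible. At $s=0$ it is
invertible because $d\Psi$ and $(d\exp_x)_0$ are. At $s=l$ it is the
map
$$T_wS^{n-2}\times\RM^2\longrightarrow T_{z(w)}M,\qquad
(Y,y_1,y_2)\longmapsto\gamma(l)Y-y_1T+y_2E,$$
which is invertible as well. This proves the claim. Consequently
(\ref{met}) extends to the smooth metric $\Phi^*g$ on $S^n$, and $\Phi$
is a Riemannian covering which sends $\partial_\theta$ to $\xi$.

Next we check the conditions of Definition \ref{join}. We have
$\lambda(s)=c\int_s^l\gamma$ because $\lambda(l)=0$. By Lemma
\ref{jac}, $\gamma$ is odd near $0$, with $\gamma'(0)=1$. The isometry
$\varphi_\pi$ reverses $\sigma_{w_0}$ about $z(w_0)$, changes $E$ into
$-E$ and preserves $\xi$. Hence $\lambda(l+t)=-\lambda(l-t)$, so
$\gamma(l-t)$ is even in $t$. By Whitney's theorem \cite{wh}, a smooth
even function of $t$ is a smooth function of $t^2$. Applied to
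$\gamma(t)/t$ and to $\gamma(l-t)$, this gives (\ref{bou}).

Finally, $M=S^n/\Gamma$, where the deck group $\Gamma$ has finite order
$m$ and acts freely by isometries preserving $\partial_\theta$. It
preserves the circle $\{s=0\}$, where $|\partial_\theta|$ is maximal,
and acts on it freely by rotations. So $\Gamma$ is generated by an
element $\rho$ which rotates this circle through $2\pi/m$. The
differential of $\rho$ maps the normal space of the circle at
$\theta=0$ to the one at $\theta=2\pi/m$ by some $B\in\mathrm O(n-1)$.
Since $\rho$ maps geodesics to geodesics and commutes with the flow of
$\partial_\theta$, it is given by (\ref{rho}).
\end{proof}

Propositions \ref{dich}, \ref{const}, \ref{torus} and \ref{sph},
together with (\ref{hess}), prove the classification.

\begin{ath}\label{clas}
Let $\xi$ be a non--parallel Killing vector field on a compact
connected Riemannian manifold $(M^n,g)$, $n>3$, and suppose that
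$\n\xi$ is a twistor $2$--form. Then, up to a constant factor in $\xi$,
one of the following holds.
\begin{enumerate}
\item[1.] $M$ has constant positive sectional curvature.
\item[2.] $\xi$ is a Sasakian vector field on $M$.
\item[3.] $M$ is a warped mapping torus $N_{\lambda,\varphi}$, where
$N^{n-1}$ is compact and the gradient of $\lambda$ is a conformal
vector field on $N$, and $\xi=\partial_\theta$.
\item[4.] $M$ is a Riemannian join $S^{n-2}*_{\gamma,\lambda}S^1$, with
$\gamma$ satisfying $(\ref{bou})$ and $\lambda(s)=c\int_s^l\gamma$, or
one of its cyclic quotients $(\ref{rho})$, and $\xi=\partial_\theta$.
\end{enumerate}
\end{ath}

Conversely, $\n\xi$ is a twistor form in all four cases. In the first,
this holds for every Killing field by Kostant's formula. In the second
it holds by definition, and in the last two by Remark \ref{conv} and
continuity. We close by showing that neither the quotients nor the
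restriction on $n$ can be left out.

\begin{ere}\label{quot}
Take $l=\pi/2$ and $c=1$. Let $\gamma>0$ be a non--trivial modification
of $\sin s$ on a compact subinterval of $(0,\pi/2)$, with the same
integral. The metric (\ref{met}) is the round one near $s=0$ and $s=l$,
so it is smooth on $S^n$. Its curvature is not constant, because the
sectional curvature $-\gamma''/\gamma$ is not identically $1$. The
cyclic quotient with $m=2$ and $B=-\mathrm{id}$ is diffeomorphic to
$\RM\mathrm P^n$, and $\partial_\theta$ descends to a Killing field
with twistor derivative. This field has zeros, so the example is not
in cases 1--3. It is not a join either, since it is not simply
connected. Such examples are lost in \cite[Section 8, Case II]{mor},
where the circle generated by $\xi$ is taken to act freely on the set
of leaves. Here $\varphi_\pi$ preserves every leaf.
\end{ere}

\begin{ere}\label{dim}
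For $n=2$ every $2$--form is a twistor form, so the hypothesis puts no
restriction on $\xi$. For $n=3$ the algebra $\so(n-1)$ is abelian, and
both Proposition \ref{dich} and Theorem \ref{clas} fail. To see this,
write the points of $S^3$ as
$(\cos s\,e^{i(\alpha+2\beta)},\sin s\,e^{i(2\alpha+\beta)})$. The
round metric becomes
$$ds^2+F\,d\alpha^2+4\,d\alpha\,d\beta+\frac{16+F'^2}{4F}\,d\beta^2,
\qquad F(s)=1+3\sin^2s.$$
(For the local theory of such metrics see \cite[Theorem 4.9]{hp}.)
Modify $F$ non--trivially on a compact subinterval of $(0,\pi/2)$,
keeping $F'>0$. The same formula defines a smooth metric on $S^3$, with
volume form $\frac12F'ds\wedge d\alpha\wedge d\beta$. For
$\xi=\partial_\alpha$, the form $u=\frac12F'ds\wedge d\alpha$ is the
Hodge dual of the Killing field $\partial_\beta$, hence a twistor form.
The form $\xi\wedge u$ is twice the volume form, which excludes cases 3
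and 4. Differentiating $F=|\xi|^2$ twice with the help of (\ref{main})
gives
$$F''=2fF+\frac{16+F'^2}{2F}.$$
We have $f=-1$ near $s=0$. By uniqueness for this differential
equation, $f$ is not constant, which excludes cases 1 and 2.
\end{ere}

\end{document}
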